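# Exact minimax rates and efficient estimation for linear SPDEs from local measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the coefficients of a linear parabolic SPDE from $M$ local measurements at resolution $\delta$. Altmeyer, Tiepner and Wahl obtained the rate $M^{-1/2}\delta^{n-1}$ for a coefficient of order $n$ and proved it optimal for point spread functions $K=\Delta^2\tilde K$. We determine the minimax rates for every sufficiently smooth $K$, in every dimension, for evenly spread sensors. When $\int K\ne0$ they can be much faster. We also prove local asymptotic normality, show that the exact maximum likelihood estimator is efficient, and show that the previously known estimator is strictly inefficient.

## 1. Setting and known results

Let $\Lambda\subset\mathbb R^d$ be a bounded smooth domain and $W$ a cylindrical Wiener process on $L^2(\Lambda)$. Let $X$ be the stationary solution of
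$$dX=A_\theta X\,dt+dW,\qquad A_\theta=A_0+\sum_{i=1}^p\theta_iA_i=\nabla\cdot a_\theta\nabla+b_\theta\cdot\nabla+c_\theta ,$$
with Dirichlet boundary conditions. All coefficients are real constants. The operators $A_1,\dots,A_p$ are linearly independent, and $A_i$ is homogeneous of order $n_i\in\{0,1,2\}$. The parameter ranges over a compact box $\Theta$ with nonempty interior. On $\Theta$, $a_\theta$ is positive definite and $c_\theta$ is smaller than the first Dirichlet eigenvalue of $-\nabla\cdot a_\theta\nabla$.

Fix $T>0$ and a real, compactly supported kernel $K\neq0$. The sensors $x_1,\dots,x_M$ lie in a fixed compact set $\mathcal J\subset\Lambda$. For a function $L$ write $L_k=\delta^{-d/2}L((\cdot-x_k)/\delta)$. We assume that the $K_k$ have disjoint supports. The data of Altmeyer, Tiepner and Wahl [2] are
$$\langle X(t),K_k\rangle,\quad\langle X(t),A_i^*K_k\rangle\qquad(0\le t\le T,\ 0\le i\le p,\ 1\le k\le M).\tag{1}$$
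To my knowledge, the best results for this experiment are theirs.

**(a)** [2, Theorem 2.3]. If $K\in H^2$, all $n_i>1-d/2$, and a mild condition on the initial value holds, then their *augmented MLE* satisfies, as $\delta\to0$,
$$\big(M^{1/2}\delta^{1-n_i}(\hat\theta^{\rm aug}_i-\theta_i)\big)_i\Rightarrow N(0,\|K\|^2\Sigma^{-1}).$$
Here $\Sigma_{ij}$ is the limit in probability of $M^{-1}\delta^{n_i+n_j-2}\mathcal I_{ij}$, where $\mathcal I_{ij}=\sum_k\int_0^T\langle X,A_i^*K_k\rangle\langle X,A_j^*K_k\rangle dt$.

**(b)** [2, Theorems 4.1 and 4.3]. These rates are optimal up to constants in the stationary isotropic model, provided $K=\Delta^2\tilde K$ with $\tilde K\in C_c^\infty$. This excludes every nonnegative kernel.

**(c)** [2, Proposition 5.3]. For $d=2$, $A_\theta=\Delta+\theta$, $X(0)=0$, $K\ge0$ and $M\delta^2\to1$, the rate $(\log\delta^{-1})^{-1/2}$ is attained. No matching lower bound is given.

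Local measurements were introduced in [1], which treats the diffusivity at one location. Later work treats nonparametric velocities [8], hyperbolic equations [9], and observations under measurement noise [7]. Efficiency is known for spectral observations [5], which are Markovian, unlike (1).

## 2. New results

We assume that the sensors are evenly spread:
$$|x_k-x_l|\ge c_0M^{-1/d}\qquad(k\ne l).\tag{2}$$
This allows everything from $M=1$ to $M\asymp\delta^{-d}$. Put $h=\max(\delta,M^{-1/d})$ and $\kappa=h/\delta\ge1$. Disjointness of the supports gives $M\asymp h^{-d}$.

Let $m$ be the order of vanishing of the Fourier transform $\hat K$ at $0$, so $m=0$ means $\int K\ne0$. Put $D=d+2m$.

We observe $\langle X(t),g\rangle$ for $0\le t\le T$ and $g$ in a real linear space $E$, and write $P_\theta$ for the law of these data. Let $E_0=\operatorname{span}\{K_k\}$. We consider two schemes.

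* **Scheme A.** $K\in H^3$, and $\operatorname{span}\{K_k,A_i^*K_k:i\ge1\}\subset E\subset\operatorname{span}\{\partial^\nu K_k:|\nu|\le2\}$. This includes the data (1).
* **Scheme B** (no derivative measurements). $E=E_0$, $K\in H^1$, $\int K\neq0$, $d\le3$, and each $a_\theta$ is a multiple of the identity.

Constants may depend on $\Lambda,\mathcal J,T,\Theta,K,c_0$ and the $A_i$, but not on $\delta,M,x_k,E,\theta$. Throughout, $\delta\le\delta_0$ for a small constant $\delta_0$.

For $0<x\le1$ let $\ell_j(x)=\int_x^2y^{j-5}dy$. Its order is $x^{j-4}$, $\log(2/x)$ or $1$ according as $j<4$, $j=4$ or $j>4$. Define
$$r_2=M\delta^{-2},\qquad r_1=\begin{cases}M\log(e\kappa)&\text{Scheme A},\ m=0,\ d=1,\\ M\log\log(e^e\kappa)&\text{Scheme A},\ m=0,\ d=2,\\ M&\text{otherwise,}\end{cases}$$
$$r_0=1+M\delta^2+\int_1^{1/h}(1\wedge\sigma(\lambda))^2\lambda^{d-3}d\lambda,\qquad \sigma(\lambda)=\frac{M\delta^{D-4}\lambda^{2m-4}}{\ell_D(1/\kappa)} .$$
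Splitting the integral where $\sigma=1$, and using $(1\wedge\sigma)^2\le\sigma$ when $D\ge7$, gives $r_0\asymp1+\tilde r_0$ with the following values.

| $(m,d)$ | $\tilde r_0$ |
|---|---|
| $(0,2)$ | $\log M$ |
| $(0,3)$ | $M^{1/3}$ |
| $(0,4)$ | $(M/\log(e\kappa))^{1/2}$ |
| $(0,5)$ | $(M\delta)^{3/4}$ |
| $(1,2)$ | $\log(1+M/\log(e\kappa))$ |
| $(1,3)$ | $(M\delta)^{1/2}$ |
| $(2,2)$ | $(M\delta^2)^2\log M$ |
| all other cases | $M\delta^2$ |

Write $|v|_r^2=\sum_ir_{n_i}v_i^2$.

**Theorem 1 (minimax rates).** In both schemes the laws $P_\theta$ are mutually equivalent, and the likelihood has a version that is smooth in $\theta$. Every measurable maximiser $\hat\theta$ satisfies
$$\sup_{\theta\in\Theta}P_\theta(|\hat\theta-\theta|_r\ge t)\le Ce^{-ct^2}\qquad(t>0).$$
Moreover,
$$\inf_{\tilde\theta}\sup_{\theta\in\Theta}\mathbb E_\theta(\tilde\theta_i-\theta_i)^2\asymp1/r_{n_i}.$$
Along a sequence of experiments, $\theta_i$ can be estimated consistently if and only if $r_{n_i}\to\infty$.

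Let $R=R_\theta(\omega)=(\mathrm i\omega-A_\theta)^{-1}$. The spectral density of the data is the Hermitian form $F_\theta(\omega)(g,g')=\langle R^*g,R^*g'\rangle$ on the complexification of $E$. Viewing it as a matrix in any basis, define Whittle's information
$$J_{ij}(\theta)=\frac T{4\pi}\int_{\mathbb R}\operatorname{tr}\big(F_\theta^{-1}\partial_iF_\theta\,F_\theta^{-1}\partial_jF_\theta\big)d\omega .$$

**Theorem 2 (efficiency).** Consider a sequence of experiments with $r_{n_i}\to\infty$ for all $i$, and let $\theta$ be interior to $\Theta$. Then $J=J(\theta)\asymp\operatorname{diag}(r_{n_i})$. There are random vectors $\Psi\Rightarrow N(0,I)$ such that, for bounded $u$ and $\theta_u=\theta+J^{-1/2}u$,
$$\log\frac{dP_{\theta_u}}{dP_\theta}=u\cdot\Psi-\tfrac12|u|^2+o_{P_\theta}(1),\qquad J^{1/2}(\hat\theta-\theta)=\Psi+o_{P_\theta}(1).$$
For every continuous bowl-shaped loss $\mathcal L$ of polynomial growth,
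$$\lim_{t\to\infty}\liminf\ \inf_{\tilde\theta}\sup_{|u|\le t}\mathbb E_{\theta_u}\mathcal L\big(J^{1/2}(\tilde\theta-\theta_u)\big)=\int\mathcal L\,dN(0,I),$$
and $\hat\theta$ attains this value.

**Theorem 3 (the augmented MLE is strictly inefficient).** In Scheme A, suppose that $K\in H^4$ and that the data include (1). Put $J^{\rm aug}=\|K\|^{-2}\mathbb E_\theta\mathcal I$. Then
$$J\ \ge\ J^{\rm aug}+c\operatorname{diag}(M\delta^{2-2n_i}).$$
Consequently, whenever (a) applies, the asymptotic covariance $(J^{\rm aug})^{-1}$ of the augmented MLE is eventually at least $(1+c')J^{-1}$, for some $c'>0$.

For $\int K\neq0$, Theorem 1 improves the rates in (a) as follows.

* In $d=3$ the reaction coefficient is estimated at rate $M^{-1/6}$, however small $\delta$ is. The rate in (a) is $M^{-1/2}\delta^{-1}$, which need not tend to zero.
* In $d=2$ its minimax rate is $(\log M)^{-1/2}$ whenever $M\to\infty$.
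* In $d=1$ and $d=2$, the data (1) at a *single* location determine the transport coefficient consistently. The rates are $(\log\delta^{-1})^{-1/2}$ and $(\log\log\delta^{-1})^{-1/2}$.

So the consistency criterion $M\delta^{2-2n_i}\to\infty$ of [2] does not extend to general kernels. For the kernels in (b) the rates agree, and Theorems 2 and 3 give the sharp constant and a strictly better estimator.

Section 9 removes (2) when $m\ge3$ and extends the upper rates to unknown initial values. Unlike the lower bound of [2], we keep $T$ fixed and the sensors away from the boundary. The estimator $\hat\theta$ has no closed form.

The final likelihood argument follows Ibragimov and Has'minskii [6]. Writing covariances through the solution operator, as in Section 6, is also done in [7]. For Whittle's formula see [11], and for Gaussian triangular arrays see [3]. The main work here is to estimate the information uniformly as $\dim E$ grows and $F_\theta$ degenerates.

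## 3. Preliminaries

Function spaces are complexified, and $\hat g(\xi)=\int e^{-\mathrm i\xi\cdot x}g(x)dx$. Put
$$s=(1+|\omega|)^{1/2},\qquad\rho=(s^2+|\xi|^2)^{1/2},$$
so that $|d\omega|=2s\,ds$. For a real symbol $\mu(\omega,\xi)$ define
$$Q[\mu](\omega)(g,g')=(2\pi)^{-d}\int\mu\,\hat g\,\overline{\hat g'}\,d\xi,\qquad N_s=Q[\rho^{-4}].$$
For a form $Q$ on $E$, let $\|Q\|_\omega$ be its Hilbert–Schmidt norm with respect to the inner product $N_s$. For a family of forms put $|||Q|||^2=\int\|Q(\omega)\|_\omega^2d\omega$.

The Hilbert–Schmidt norm of a form decreases if either argument is restricted to a subspace, or if the inner product is increased. It is monotone on nonnegative forms.

### Geometry of the sensors

We use three elementary facts:
$$\sum_{l\neq k}(1+\lambda|x_k-x_l|)^{-2d-2}\lesssim(\lambda h)^{-d}\qquad(\lambda>0),\tag{3}$$
$$\#\{(k,l):|x_k-x_l|\le t\}\gtrsim M^2t^d\qquad(0<t\le1),\tag{4}$$
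$$\int_{|\xi|\le1/h}\Big|\sum_kg_ke^{-\mathrm i\xi\cdot x_k}\Big|^2d\xi\lesssim h^{-d}\sum_k|g_k|^2 .\tag{5}$$
The first is a volume comparison. For the second, partition $\mathcal J$ into $O(t^{-d})$ sets of diameter at most $t$ and apply Cauchy–Schwarz. The third is the large sieve inequality: apply Plancherel's theorem to $\sum g_k1_{B(x_k,ch)}$ with small $c$.

Let $\bar E$ consist of the functions $g=\sum g_{\nu k}(\partial^\nu K)_k$, with $|\nu|\le2$ in Scheme A and $\nu=0$ in Scheme B. Then $E\subset\bar E$. Since $\hat K$ is analytic and nonzero, the $\partial^\nu K$ are linearly independent. Hence $\|g\|^2\asymp\sum|g_{\nu k}|^2$ and $\|\nabla g\|\lesssim\delta^{-1}\|g\|$. Also,
$$\int_{t/2\le|\xi|\le t}\Big|\sum_\nu g_\nu(\mathrm i\xi)^\nu\hat K(\xi)\Big|^2d\xi\asymp\sum_\nu|g_\nu|^2t^{D+2|\nu|}\qquad(0<t\le2).\tag{6}$$
Indeed, $t^{-m}\hat K(t\xi)$ extends continuously to $t\in[0,2]$ and is a nonzero analytic function of $\xi$ for each $t$. After rescaling, the Gram matrix of the monomials is therefore continuous and positive definite on $[0,2]$.

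**Lemma 4.** For $g\in\bar E$ and any fixed $c>0$,
$$N_s(g,g)\asymp s^{-4}\|g\|^2\qquad(s\ge c/\delta),\tag{7}$$
$$N_s(g,g)\asymp\delta^4\sum_{\nu,k}\ell_{D+2|\nu|}(s\delta)|g_{\nu k}|^2\qquad(1/h\le s\le1/\delta).\tag{8}$$

*Proof.* Jensen's inequality gives $N_s(g,g)\ge\|g\|^2(s^2+\|\nabla g\|^2/\|g\|^2)^{-2}$. This proves (7), and also (8) for bounded $\kappa$.

For large $\kappa$, choose disjointly supported cutoffs $\chi_k$ with $\chi_k=1$ on $\operatorname{supp}K_k$ and $|\partial^\nu\chi_k|\lesssim h^{-|\nu|}\le s^{|\nu|}$. The norm $N_s^{1/2}$ is dual to $\|(s^2-\Delta)u\|$. For the latter norm and its $\ell^2$-sum, the maps $u\mapsto(\chi_ku)_k$ and $(u_k)_k\mapsto\sum\chi_ku_k$ are uniformly bounded. By duality, $N_s(g,g)\asymp\sum_kN_s(\chi_kg,\chi_kg)$. The $k$th term equals
$$(2\pi)^{-d}\delta^4\int\Big|\sum_\nu g_{\nu k}(\mathrm i\xi)^\nu\hat K\Big|^2\big((s\delta)^2+|\xi|^2\big)^{-2}d\xi .$$
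Now sum (6) over dyadic annuli. The region $|\xi|>2$ contributes $O(\delta^4\sum_\nu|g_{\nu k}|^2)$. ∎

### The spectral density

Coercivity and elliptic $H^2$-regularity [4, §6.3] give the standard resolvent estimate
$$\|(\zeta-A_\theta)u\|\asymp(1+|\zeta|)\|u\|+\|u\|_{H^2}\qquad(\operatorname{Re}\zeta\ge0,\ u\in H^2\cap H^1_0).\tag{9}$$
In particular $\|R\|\lesssim s^{-2}$ and $\|A_iR\|\lesssim s^{n_i-2}$.

Let $\mathsf a_i(\xi)$ be the symbol of $A_i$, let $q_\theta=\xi^\top a_\theta\xi$, and let $z_\theta=\mathrm i\omega+q_\theta-\mathrm ib_\theta\cdot\xi-c_\theta$. Fix a smooth radial function $\psi(\omega,\xi)$ that vanishes on a large ball and equals $1$ outside a larger one. On its support $|z_\theta|\asymp\rho^2$, also after multiplying $(b_\theta,c_\theta)$ by any $t\in[0,1]$. Fix $s_0\ge2$ such that $\psi=1$ for $s\ge s_0$. Put $f_\theta=\psi^2/|z_\theta|^2$.

**Lemma 5.** We have $F_\theta(\omega)\asymp N_s$ on $E$. Moreover, $F_\theta-Q[f_\theta]$ and each of its derivatives in $(\theta,\omega)$ have $\|\cdot\|_\omega$-norm $O(s^{-j})$ for every $j$.

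*Proof.* We have $\|R^*g\|=\sup_u|\langle g,u\rangle|/\|(\mathrm i\omega-A_\theta)u\|$. Take real cutoffs $\chi_1,\chi_2,\chi_3\in C_c^\infty(\Lambda)$, with $\chi_1=1$ near $\mathcal J$ and each later one equal to $1$ near the support of the previous one. Replacing $u$ by $\chi_1u$ passes between $H^2(\mathbb R^d)$ and $H^2\cap H_0^1(\Lambda)$ without changing $\langle g,u\rangle$. So (9) gives the first claim.

Call an operator *negligible* if its kernel is smooth, supported in a fixed compact subset of $\Lambda\times\Lambda$, and all derivatives of the kernel in $(x,y,\theta,\omega)$ are $O(s^{-j})$ for every $j$. The form of a negligible operator $\mathcal N$ has norm at most $\|(s^2-\Delta)\mathcal N(s^2-\Delta)\|_{HS}=O(s^{-j})$.

Let $U$ be the Fourier multiplier $\psi/z_\theta$. By integration by parts, its kernel and all derivatives of the kernel are $O((s|x-y|)^{-j})$, for every $j$, when $|x-y|$ is bounded below. Also $1-\psi$ has compact support. Thus $(\mathrm i\omega-A_\theta)\chi_3U\chi_2-\chi_2$ is negligible, and similarly for the adjoint equation. Therefore
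$$R\chi_2=\chi_3U\chi_2+R\mathcal N,\qquad R^*\chi_1=\chi_2U^*\chi_1+R^*\mathcal N'$$
with $\mathcal N,\mathcal N'$ negligible.

The adjoint of the first identity shows that $\chi_2R^*\mathcal N'=\chi_2U^*\chi_3\mathcal N'+\mathcal N^*R^*\mathcal N'$ is negligible. Here we use that $U$ is bounded on every Sobolev space and $R$ is bounded on $L^2$, together with their parameter derivatives. The second identity now shows that $\chi_1RR^*\chi_1-\chi_1U\chi_2^2U^*\chi_1$ is negligible. Finally, $\chi_1U(1-\chi_2^2)U^*\chi_1$ is negligible by the off-diagonal bound. ∎

## 4. Upper bound on the information

For $n\in\{0,1,2\}$, let $\mathcal S_n$ be the class of real symbols satisfying
$$|\mu|\lesssim(1+|\xi|)^n\rho^{-6},\qquad|\partial_\xi^\nu\mu|\lesssim\rho^{n-6-|\nu|}\quad(|\nu|\le d+1).$$
For $n=1$ we also require $|\mu(\omega,\xi)+\mu(\omega,-\xi)|\lesssim\rho^{-11/2}$.

**Proposition 6.** Let $\mu\in\mathcal S_n$ and $Q=Q[\mu]$. Then for every $\varepsilon>0$,
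$$|||Q|||^2\lesssim r_n,\qquad|||s^{-1/2}Q|||^2\le\varepsilon r_n+C_\varepsilon .$$

*Proof.* We may take $E=\bar E$. Since $|\mu|\lesssim\rho^{-4}$ and $\dim E\lesssim M$, we always have $\|Q\|_\omega^2\lesssim M$.

*Step 1: high frequencies.* For $s\ge1/\delta$ we have $|Q(g,g)|\lesssim s^{-6}\delta^{-n}\|g\|^2$. By (7), $\|Q\|_\omega^2\lesssim M\delta^{-2n}s^{-4}$. This range contributes $O(M\delta^{2-2n})$ to $|||Q|||^2$, which proves the first claim for $n=2$.

Now let $n\le1$ and $s\le1/\delta$. Take a smooth partition $1=\sum_{\lambda=1,2,4,\dots}\phi(\rho/\lambda)$ with $\operatorname{supp}\phi\subset(1/2,2)$. Put $Q_\lambda=Q[\mu\,\phi(\rho/\lambda)]$, which vanishes unless $s<2\lambda$. Let $Q^{\rm lo},Q^{\rm mid},Q^{\rm hi}$ be the sums over $\lambda\le1/h$, over $1/h<\lambda\le1/\delta$, and over $\lambda>1/\delta$.

We have $|Q^{\rm hi}(g,g)|\lesssim\delta^{6-n}\|g\|^2$ and $N_s\ge N_{1/\delta}$. Hence $\|Q^{\rm hi}\|_\omega^2\lesssim M\delta^{4-2n}$, which again contributes $O(M\delta^{2-2n})$.

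For $\lambda\le1/\delta$, integration by parts gives
$$\big|Q_\lambda\big((\partial^\nu K)_k,(\partial^{\nu'}K)_l\big)\big|\lesssim\lambda^{n-6}(\lambda\delta)^{D+|\nu|+|\nu'|}(1+\lambda|x_k-x_l|)^{-d-1}.\tag{10}$$

*Step 2: intermediate frequencies.* Put $x=\delta\max(s,1/h)$ and write $\ell_j=\ell_j(x)$. Use $N_s\ge N_{x/\delta}$, (8), (3) and (10), and sum over $x/2\le\lambda\delta\le1$. The $(\nu,\nu')$ block then contributes to $\|Q^{\rm mid}\|_\omega^2$ at most a constant times
$$M\delta^{4-2n}\,\frac{\ell^2_{D+|\nu|+|\nu'|+n-2}}{\ell_{D+2|\nu|}\,\ell_{D+2|\nu'|}} .$$
The function $j\mapsto\ell_j$ is log-convex, so $\ell_{j-2}/\ell_j$ is nonincreasing in $j$. For $n=0$ the fraction is therefore at most
$$\Phi_0=(\ell_{D-2}/\ell_D)^2 .$$
For $n=1$ and $(\nu,\nu')\ne(0,0)$, say $|\nu'|\ge1$, it is at most $\ell_{D+2|\nu'|-2}/\ell_{D+2|\nu'|}\le\ell_D/\ell_{D+2}$.

For $n=1$ and $\nu=\nu'=0$, the fraction is at most $x^{-2}$, and the norm of each $Q_\lambda$ gains a further factor $(\lambda h)^{-1/2}\lesssim(\kappa x)^{-1/2}$. For the entries $k\ne l$ this follows from (3). For $k=l$ it holds because $|\hat K|^2$ is even, so only the even part of $\mu$ contributes. Thus we may take
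$$\Phi_1=\kappa^{-1}x^{-3}+\ell_D/\ell_{D+2},$$
where the second term is absent in Scheme B.

We have shown that $\|Q^{\rm mid}\|_\omega^2\lesssim M\delta^{4-2n}\Phi_n(x)$. The integral over $s\le1/\delta$ is at most a constant times
$$M\delta^{2-2n}\Big[\kappa^{-2}\Phi_n(1/\kappa)+\int_{1/\kappa}^1\Phi_n(x)\,x\,dx\Big].\tag{11}$$
For $n=1$ this is $O(r_1)$ by direct integration.

For $n=0$, the bracket has order $\kappa^2$ if $D\le3$, $\kappa^2/\log^2(e\kappa)$ if $D=4$, $\log(e\kappa)$ if $D=5$, and $1$ if $D\ge6$. If $d\le2$, then (11) is $O(Mh^2)=O(1)$. The remaining cases with $D\le5$ are $(m,d)=(0,3),(0,4),(0,5),(1,3)$. There $\tilde r_0/(M\delta^2)$ has order $\kappa^2$, $\kappa^2/\sqrt{\log(e\kappa)}$, $\kappa^{5/4}$ and $\kappa^{3/2}$ respectively. So (11) is $O(r_n)$ in every case.

The first term of (11) also gives $\|Q^{\rm mid}\|^2_\omega\lesssim h^2r_n$ for $s\le1/h$.

*Step 3: low frequencies.* For $\lambda\le1/h$ we claim that
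$$\|Q_\lambda\|_\omega\lesssim y_\lambda:=\lambda^{d/2+n-2}(1\wedge\sigma(\lambda)).\tag{12}$$
First, $g=\chi_1g$ on $E$. So $\|Q_\lambda\|_\omega$ is bounded by a constant times the $L^2(d\xi\,d\xi')$-norm of
$$\rho(\xi)^2\,\mu(\xi)\,\phi(\rho(\xi)/\lambda)\,\hat\chi_1(\xi-\xi')\,\rho(\xi')^2 .$$
Since $\rho(\xi')\le\rho(\xi)(1+|\xi-\xi'|)$, this norm is $O(\lambda^{d/2+n-2})$.

Second, $N_s\gtrsim N_{1/h}$ where $Q_\lambda\ne0$, and $\ell_{D+2|\nu|}(1/\kappa)\ge(\lambda\delta)^{2|\nu|}\ell_D(1/\kappa)$. Hence (8), (3) and (10) give
$$\|Q_\lambda\|_\omega\lesssim\frac{M\lambda^{-d/2}\lambda^{n-6}(\lambda\delta)^D}{\delta^4\ell_D(1/\kappa)}=\lambda^{d/2+n-2}\sigma(\lambda).$$
This proves (12). As $Q_\lambda=0$ for $|\omega|>4\lambda^2$,
$$|||Q^{\rm lo}|||^2\lesssim\sum_{\lambda,\lambda'\le1/h}y_\lambda y_{\lambda'}(\lambda\wedge\lambda')^2\lesssim\sum_{\lambda\le1/h}\lambda^2y_\lambda^2\lesssim r_n .$$

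*Step 4: the weighted bound.* For $t\ge1$,
$$|||s^{-1/2}Q|||^2\le t^{-1}|||Q|||^2+2t^2\sup_{s\le t}\|Q\|_\omega^2 .$$
Let $0<\eta\le1/t$. If $h\ge\eta$, the supremum is $O(M)\le C_\eta$. If $h<\eta$, it is at most $C\eta^2r_n+C_\eta$. For $n=2$ this follows from $M=\delta^2r_2$. For $n\le1$ it follows from the pointwise bounds above and $\sum_{1/\eta<\lambda\le1/h}y_\lambda\lesssim\eta\,r_n^{1/2}$. Choose $t$ large and then $\eta$ small. ∎

We apply this to the spectral density. For $\theta,\theta'=\theta+v\in\Theta$,
$$f_{\theta'}-f_\theta=\sum_iv_i\mu_i,\qquad\mu_i=\psi^2\,\frac{\operatorname{Re}[\mathsf a_i(\bar z_\theta+\bar z_{\theta'})]}{|z_\theta|^2|z_{\theta'}|^2}.$$
At $\theta'=\theta$ we have $\mu_i=\partial_if_\theta$. Let $\mu_i^0$ be obtained by deleting the $b$- and $c$-terms from $z_\theta$ and $z_{\theta'}$.

Differentiating in $b$ or $c$ gains a factor $\rho^{-1}$, and $\mu_i^0$ is odd in $\xi$ when $n_i=1$. It follows that the following symbols lie in $\mathcal S_{n_i}$, uniformly in $\theta,\theta'$:
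$$\mu_i,\qquad s^2\partial_\omega\mu_i,\qquad s^{1/2}(\mu_i-\mu_i^0),\qquad\text{every }\theta\text{-derivative of }\partial_if_\theta .\tag{13}$$
Write $\partial_v=\sum v_i\partial_i$. By Lemma 5 and Proposition 6, both $Q=F_{\theta'}-F_\theta$ and $Q=\partial_vF_\theta$ satisfy
$$|||Q|||\lesssim|v|_r,\qquad|||s^{-2}Q|||+|||\partial_\omega Q|||\le\varepsilon|v|_r+C_\varepsilon|v|.\tag{14}$$
Taylor's formula gives
$$|||F_{\theta'}-F_\theta-\partial_vF_\theta|||\lesssim|v|\,|v|_r .\tag{15}$$

## 5. Lower bound on the information

**Proposition 7.** For all $\theta,\theta'=\theta+v\in\Theta$, we have $|||F_{\theta'}-F_\theta|||\ge c|v|_r-C|v|$.

*Proof.* By Lemma 5, (13) and Proposition 6, replacing $F_{\theta'}-F_\theta$ by $Q[\sum v_i\mu_i^0]$ costs at most $\varepsilon|v|_r+C_\varepsilon|v|$. Write $q=q_\theta$, $q'=q_{\theta'}$ and
$$\alpha=q-q',\qquad\beta=b_{\theta'}-b_\theta,\qquad\gamma=c_{\theta'}-c_\theta .$$
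Let $|\alpha|$ be any norm of the quadratic form $\alpha$. Linear independence of the $A_i$ gives $|v|_r^2\asymp r_2|\alpha|^2+r_1|\beta|^2+r_0\gamma^2$. We have
$$\sum_iv_i\mu_i^0=(\alpha+\gamma)\mu^++\mu^-,\qquad \mu^+=\frac{\psi^2(q+q')}{(\omega^2+q^2)(\omega^2+q'^2)},\qquad\mu^-=\frac{2\psi^2\omega\,\beta\cdot\xi}{(\omega^2+q^2)(\omega^2+q'^2)} .$$
The family $Q^+=Q[(\alpha+\gamma)\mu^+]$ is even in $\omega$, and $Q^-=Q[\mu^-]$ is odd. They are therefore orthogonal for $|||\cdot|||$, and we treat them separately.

*Step 1: diffusion and reaction at scale $\delta$.* We show that
$$|||Q^+|||^2\gtrsim M\delta^{-2}|\alpha|^2+M\delta^2\gamma^2 .\tag{16}$$
Let $\omega=w\delta^{-2}$ with $1\le w\le2$. If all $L_k\in E$, then (7) and scaling give
$$\|Q^+\|_\omega\gtrsim\frac{M^{1/2}}{\|L\|}\Big|\int(\alpha+\delta^2\gamma)\hat K\,\overline{\hat L}\,\Omega_w\,d\xi\Big|,\qquad\Omega_w=\frac{q+q'}{(w^2+q^2)(w^2+q'^2)} .$$
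In Scheme A take $\hat L=(\alpha+\delta^2\gamma)\hat K$. The integrand is then nonnegative, and (6) gives $\|Q^+\|_\omega\gtrsim M^{1/2}(|\alpha|+\delta^2|\gamma|)$.

In Scheme B we have $\alpha=\alpha_0|\xi|^2$, and we take $L=K$. The modulus of the integral is comparable to $|\alpha_0\,\mathsf e(w)+\delta^2\gamma|$, where $\mathsf e(w)$ is the mean of $|\xi|^2$ under the density proportional to $|\hat K|^2\Omega_w$. For $w'>w$ the ratio $\Omega_{w'}/\Omega_w$ is strictly increasing in $|\xi|$, so $\mathsf e$ is strictly increasing. Thus $\mathsf e$ and $1$ are linearly independent in $L^2[1,2]$, uniformly in $(\theta,\theta')$ by compactness.

In both schemes, integration over $w$ gives (16).

*Step 2: reaction at larger scales.* Proposition 6 gives $|||Q[\alpha\mu^+]|||\lesssim r_2^{1/2}|\alpha|$. With (16), this implies $|\gamma|\,|||Q[\mu^+]|||\lesssim|||Q^+|||$.

Let $s_0\le s\le1/h$ and restrict to $E_0$. Use (5) on $|\xi|\le1/h$, and (8) at $s=1/h$ on the complement. Since $\sigma(1/h)\lesssim1$, we obtain
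$$N_s(g,g)\lesssim\delta^4\ell_D(1/\kappa)(1+\sigma(s))\|g\|^2\qquad(g\in E_0).$$
Next, $\mu^+\gtrsim\tilde\mu:=s^{-6}1_{\{s/2\le|\xi|\le s\}}$. If $|x_k-x_l|\le1/s$, then $\cos(\xi\cdot(x_k-x_l))\ge\cos1$ on this annulus. By (6), $Q[\tilde\mu](K_k,K_l)\gtrsim s^{-6}(s\delta)^D$ for these pairs. By (4) there are at least $cM^2s^{-d}$ of them. Hence
$$\|Q[\mu^+]\|_\omega\gtrsim s^{d/2-2}\,\frac{\sigma(s)}{1+\sigma(s)} .$$
Squaring, integrating against $s\,ds$, and combining with (16) gives
$$|||Q^+|||^2\ge c(r_2|\alpha|^2+r_0\gamma^2)-C\gamma^2 .$$
It remains to prove $|||Q^-|||^2\ge cr_1-C$ when $|\beta|=1$.

*Step 3: transport in Scheme A.* Take $L=\beta\cdot\nabla K$, so that $L_k\in E$. The integrand of $Q^-(K_k,L_k)$ has constant phase. For $s_0\le s\le2/\delta$ and $x=s\delta$, (6) therefore gives
$$|Q^-(K_k,L_k)|\gtrsim\delta^5x^{D-4}.$$
By (7), the range $1\le x\le2$ contributes at least $cM$ to $|||Q^-|||^2$. This suffices when $D\ge3$.

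For $D\le2$, (8) gives the further contribution
$$cM\int_{1\wedge(s_0/\kappa)}^1\frac{x^{2D-8}}{\ell_D(x)\ell_{D+2}(x)}\,x\,dx .$$
The integrand has order $1/x$ if $D=1$, and $1/(x\log(2/x))$ if $D=2$. The two contributions together are at least $cr_1$.

*Step 4: transport in Scheme B.* Here $r_1=M$, so we may assume that $h$ is small. By (4), at least $cMt^d$ pairs satisfy $|x_k-x_l|\le th$. By (2), at most $CMt^{d-1}$ of them satisfy $|\beta\cdot(x_k-x_l)|\le h$. Fix $t$ large. Then for at least $M$ pairs, $y=x_k-x_l$ satisfies $|y|\le th$ and $|\beta\cdot y|\ge h$.

For such a pair and $\omega=(\eta/h)^2\ge s_0^2$, scaling gives
$$|Q^-(K_k,K_l)|\asymp\delta^d\omega^{(d-5)/2}\Big|\int|\hat K(\eta\xi/\kappa)|^2\,\frac{\sin(\eta\,\xi\cdot y/h)\,\beta\cdot\xi}{(1+q^2)(1+q'^2)}\,d\xi\Big| .$$
The denominator is radial and of order $(1+|\xi|)^8$, and $d\le3$. Expanding the sine and $|\hat K|^2$ at zero shows that the integral equals $c_1\eta\,\beta\cdot y/h+O(\eta^2)$, where $c_1\asymp|\hat K(0)|^2>0$.

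Fix $\eta_0$ small. For $\eta\in[\eta_0,2\eta_0]$ these entries are at least $c\delta^dh^{5-d}$. By (8), $N_s(g,g)\lesssim N_{1/h}(g,g)\asymp\delta^dh^{4-d}\|g\|^2$. So $\|Q^-\|_\omega^2\gtrsim Mh^2$ on an interval of length comparable to $h^{-2}$. ∎

## 6. Passing to the time interval $[0,T]$

Fix $\theta$. Let $S$ be the operator on $L^2(\mathbb R;L^2(\Lambda))$ with temporal Fourier multiplier $R_\theta(\omega)$. Then $X(\varphi)=\int\langle X(t),\varphi(t)\rangle dt$ has variance $\|S^*\varphi\|^2$. Let $\Pi$ be the orthogonal projection onto the closure of $S^*L^2([0,T];E)$, and let $P=P(\omega)$ be the orthogonal projection onto $R^*E$.

Let $Q(\omega)$ be a $C^1$ family of Hermitian forms on $E$, bounded by a multiple of $N_s$. Define $G(\omega)=PG(\omega)P$ by
$$\langle G(\omega)R^*g,R^*g'\rangle=Q(\omega)(g,g').$$
Write $G$ also for the corresponding multiplier, and put
$$\Gamma[Q]=\Pi G\Pi,\qquad\|G\|_2^2=\frac1{2\pi}\int\|G(\omega)\|^2_{HS}\,d\omega .$$
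By Lemma 5, $\|G\|_2\asymp|||Q|||$. For $Q=\partial_vF_\theta$ we have $T\|G\|_2^2=2v^\top Jv$.

**Lemma 8.** If $|||Q|||<\infty$, then for every $\varepsilon>0$,
$$\big|\,\|\Gamma[Q]\|_{HS}-\sqrt T\|G\|_2\big|\le\varepsilon|||Q|||+C_\varepsilon\big(|||s^{-2}Q|||+|||\partial_\omega Q|||\big).$$

*Proof.* For a function $\chi$ of time, $\|\chi G\|_{HS}=\|\chi\|_{L^2}\|G\|_2$. For $\chi\in C_c^\infty(\mathbb R)$, the product rule gives
$$S^*\chi=(\chi+S^*\chi')S^* .$$
Write $\mathbf 1=1_{[0,T]}$. Choose $\chi,\eta\in C_c^\infty$ with $0\le\chi\le\mathbf 1\le\eta\le1$ and $\|\eta-\chi\|_{L^2}\le\varepsilon$.

Multiplication by $\eta$ fixes $L^2([0,T];E)$, and multiplication by $\chi$ maps $L^2(\mathbb R;E)$ into that space. The range of $G$ lies in the closure of $S^*L^2(\mathbb R;E)$. Hence
$$(1-\eta)\Pi=S^*\eta'\Pi,\qquad(I-\Pi)\chi G=-(I-\Pi)S^*\chi'G .$$
These identities give
$$\Pi G-\chi G=\Pi\eta'SG+\Pi(\eta-\chi)G+(I-\Pi)S^*\chi'G .$$
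The first and last terms have Hilbert–Schmidt norm at most $C_\varepsilon|||s^{-2}Q|||$. For the last, use the frequency kernel $R^*(\omega)\widehat{\chi'}(\omega-\omega')G(\omega')/2\pi$ and the bound $\|R(\omega)\|\lesssim(1+|\omega-\omega'|)/(1+|\omega'|)$. Since $G$ is self-adjoint,
$$\|\Pi G\Pi-\mathbf 1G\mathbf 1\|_{HS}\le2\|\Pi G-\mathbf 1G\|_{HS}\le4\varepsilon\|G\|_2+C_\varepsilon|||s^{-2}Q||| .$$

If $\check G$ is the convolution kernel of $G$, then $\|\mathbf 1G\mathbf 1\|_{HS}^2=\int(T-|t|)_+\|\check G(t)\|_{HS}^2dt$. Since $0\le\sqrt T-\sqrt{(T-|t|)_+}\le|t|/\sqrt T$, Plancherel's theorem gives
$$\big|\,\|\mathbf 1G\mathbf 1\|_{HS}-\sqrt T\|G\|_2\big|\le T^{-1/2}\|\partial_\omega G\|_2 .$$

Finally, let $V=R^*|_E$ and $V^\dagger=(V^*V)^{-1}V^*$, so that $G=V^{\dagger*}QV^\dagger$. From $\partial_\omega V=\mathrm iR^*V$ we get $\partial_\omega V^\dagger=-\mathrm iV^\dagger(R^*P+R(I-P))$. Hence $\|\partial_\omega G\|_2\lesssim|||s^{-2}Q|||+|||\partial_\omega Q|||$. ∎

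Lemma 8, (14) and Proposition 7 show that $\Gamma=\Gamma[F_{\theta+v}-F_\theta]$ satisfies
$$c|v|_r-C|v|\le\|\Gamma\|_{HS}\le C|v|_r .\tag{17}$$
The first part of the proof of Lemma 8 also shows that $\|\Gamma[Q]\|_{HS}\lesssim|||Q|||$ in general.

## 7. Proofs of Theorems 1 and 2

**The likelihood.** Under $P_{\theta'}$, the Gaussian process $S^*\varphi\mapsto X(\varphi)$ has covariance operator $I+\Gamma$ on the real part of $\operatorname{ran}\Pi$, where $\Gamma=\Gamma[F_{\theta'}-F_\theta]$. By (17), $\Gamma$ is Hilbert–Schmidt. By Lemma 5, its eigenvalues $\tau_j$ satisfy $1+\tau_j\asymp1$.

In an eigenbasis of $\Gamma$, the data are independent variables $Y_j$, with law $N(0,1)$ under $P_\theta$ and $N(0,1+\tau_j)$ under $P_{\theta'}$. By Kakutani's theorem the laws are equivalent, and $Z=dP_{\theta'}/dP_\theta$ satisfies
$$\log Z=\frac12\sum_j\Big(\frac{\tau_jY_j^2}{1+\tau_j}-\log(1+\tau_j)\Big),\qquad-\log\mathbb E_\theta Z^{1/2}=\frac12\sum_j\log\frac{2+\tau_j}{2\sqrt{1+\tau_j}}\asymp\|\Gamma\|_{HS}^2 .\tag{18}$$

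The second-chaos variable $\mathcal Q(\Gamma)=\sum\tau_j(Y_j^2-1)$ is linear in $\Gamma$ and has variance $2\|\Gamma\|_{HS}^2$. Each of its moment norms is $O(\|\Gamma\|_{HS})$. We can write
$$2\log Z=\mathcal Q\big(\Gamma(I+\Gamma)^{-1}\big)+\operatorname{tr}\big(\Gamma(I+\Gamma)^{-1}-\log(I+\Gamma)\big).$$
By (13), the map $\theta'\mapsto\Gamma$ is smooth in Hilbert–Schmidt norm. So $\theta'\mapsto\log Z$ is smooth in $L^2(P_\theta)$, and it has a smooth version by Sobolev embedding.

The score at $\theta$ in direction $v$ is $\frac12\mathcal Q(\Gamma[\partial_vF_\theta])$. By (14), each of its moment norms under $P_\theta$ is $O(|v|_r)$, uniformly in $\theta$.

**Proof of Theorem 1.** Regard $Z$ as a function of $u=(r_{n_i}^{1/2}(\theta_i'-\theta_i))_i$. This variable ranges over a box whose side lengths are bounded below. Since $\Theta$ is bounded, (17) and (18) give $\mathbb E_\theta Z(u)^{1/2}\le Ce^{-c|u|^2}$.

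Put $j=p+1$ and $\Xi=Z^{3/(4j)}$. By Cauchy–Schwarz and the moment bound for the score at $\theta'$,
$$\mathbb E_\theta\big(\Xi^j+|\nabla\Xi|^j\big)\lesssim\big(\mathbb E_\theta Z^{1/2}\big)^{1/2}\big(\mathbb E_{\theta'}(1+|\nabla\log Z|)^{2j}\big)^{1/2}\lesssim e^{-c|u|^2}.\tag{19}$$
Cover the box, with bounded overlap, by cubes of fixed size contained in it. Apply the embedding $W^{1,j}\subset L^\infty$ on each cube. Since $\Xi(0)=1$,
$$P_\theta(|\hat\theta-\theta|_r\ge t)\le\mathbb E_\theta\sup_{|u|\ge t}\Xi(u)^j\le Ce^{-ct^2}.$$
This proves the tail bound and the upper bound on the risk.

For the lower bound, take $\theta,\theta'\in\Theta$ differing only in coordinate $i$, by $c\,r_{n_i}^{-1/2}$. By (17) and (18), their affinity $\mathbb E_\theta Z^{1/2}$ is bounded below. The two error probabilities of any test sum to at least half the squared affinity. Hence the minimax risk is at least $c/r_{n_i}$.

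If $r_{n_i}$ is bounded along a subsequence, the same argument with two fixed parameters excludes consistent estimation. ∎

**Proof of Theorem 2.** Apply Proposition 7 to $tv$, and let $t\to0$ using (15). With (14) this gives
$$c|v|_r-C|v|\le(v^\top Jv)^{1/2}\le C|v|_r .$$
Since all $r_{n_i}\to\infty$, we have $J\asymp\operatorname{diag}(r_{n_i})$.

Let $v=J^{-1/2}u$ with $u$ bounded, so that $|v|_r=O(1)$ and $|v|\to0$. Put $\dot\Gamma=\Gamma[\partial_vF_\theta]$. Lemma 8 with (14), the bound $\|A_iR\|\lesssim1$, and (15) give respectively
$$\|\dot\Gamma\|_{HS}^2=2|u|^2+o(1),\qquad\|\dot\Gamma\|_{op}\lesssim|v|\to0,\qquad\|\Gamma-\dot\Gamma\|_{HS}\to0 .$$
Define $\Psi$ by $u\cdot\Psi=\frac12\mathcal Q(\dot\Gamma)$. Lyapunov's theorem and the Cramér–Wold device give $\Psi\Rightarrow N(0,I)$. Taylor expansion in (18) gives
$$\log Z=\tfrac12\mathcal Q(\Gamma)-\tfrac14\|\Gamma\|_{HS}^2+O_{L^2}(\|\Gamma\|_{op})=u\cdot\Psi-\tfrac12|u|^2+o_{P_\theta}(1).$$

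The bound (19) remains valid in these coordinates. On balls, $W^{1,j}$ embeds compactly into the continuous functions, so $\Xi$ is tight there. The expansion therefore holds uniformly on balls, in probability. By Theorem 1, $\hat u=J^{1/2}(\hat\theta-\theta)$ is tight. It follows that $\hat u=\Psi+o_{P_\theta}(1)$.

The Hájek–Le Cam local asymptotic minimax theorem ([6, §II.12], [10, Chapter 8]) states that under local asymptotic normality with identity information, the local minimax risk for a bowl-shaped loss is at least $\int\mathcal L\,dN(0,I)$. Conversely, Le Cam's third lemma gives $\hat u-u\Rightarrow N(0,I)$ under $P_{\theta_u}$ for every bounded sequence $u$. The tail bound of Theorem 1 gives uniform integrability, so $\hat\theta$ attains the bound. ∎

## 8. Proof of Theorem 3

Normalise $\|K\|=1$. Write $A=A_\theta$, $A_v=\sum v_iA_i$ and $B=(A_vR)^*$, and let $P_0$ project onto $E_0$. Since $\partial_vR=RA_vR$,
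$$v^\top Jv=\frac T{4\pi}\int\|P(B+B^*)P\|_{HS}^2\,d\omega,\qquad v^\top J^{\rm aug}v=\frac T{2\pi}\int\|BP_0\|_{HS}^2\,d\omega .$$

For $g\in E_0$, both $g=R^*(-\mathrm i\omega-A^*)g$ and $Bg=R^*A_v^*g$ lie in $R^*E$. Thus $PP_0=P_0$ and $PBP_0=BP_0$. Discarding the diagonal block on the range of $P-P_0$ gives
$$\begin{aligned}\|P(B+B^*)P\|_{HS}^2&\ge2\|P(B+B^*)P_0\|_{HS}^2-\|P_0(B+B^*)P_0\|_{HS}^2\\&=2\|BP_0\|_{HS}^2+2\|(P-P_0)B^*P_0\|_{HS}^2+\operatorname{Re}\operatorname{tr}\big(4P_0B^2P_0-2(P_0BP_0)^2\big).\end{aligned}$$
The trace extends holomorphically to $\operatorname{Im}\omega\ge0$. For fixed $\delta$ it is $O(|\omega|^{-2})$ there, because (9) and $E_0\subset\operatorname{dom}A$ give $\|BP_0\|+\|P_0B\|=O(|\omega|^{-1})$. By Cauchy's theorem its integral vanishes. Hence
$$v^\top(J-J^{\rm aug})v\ge\frac T{2\pi}\sum_k\int\|(P-P_0)A_vRK_k\|^2d\omega .\tag{20}$$

Let $\omega=w\delta^{-2}$ with $w\ge1$. For $g\in E$, the identity $-\mathrm i\omega R^*g=g+R^*A^*g$ gives $\|(I-P)g\|\lesssim\|g\|/w$. We also have
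$$\mathrm i\omega RK_k=K_k+(\mathrm i\omega)^{-1}(AK_k+RA^2K_k).$$
Write $A_v=\tilde A+\gamma$, where $\gamma$ is the zero-order part, and put $y=\sum_{n_i\ge1}|v_i|\delta^{-n_i}$.

The functions $\tilde AK_k$ and $A^*K_k$ lie in $E$. Linear independence of the $\partial^\nu K$ gives $\|(I-P_0)\tilde AK_k\|\asymp y$ and $\|(I-P_0)A^*K_k\|\asymp\delta^{-2}$. Moreover, in $L^2$,
$$\mathrm i\omega\tilde ARK_k=\tilde AK_k+O(y/w),\qquad AK_k+RA^2K_k=A^*K_k+O(\delta^{-1}+\delta^{-2}/w).$$
For $w$ larger than a constant $w_0$, we conclude that
$$\omega\|(P-P_0)\tilde ARK_k\|\asymp y,\qquad\omega\|(P-P_0)RK_k\|\asymp1/w .$$
Therefore
$$\omega\|(P-P_0)A_vRK_k\|\ge\max\big(cy-C|\gamma|/w,\ c|\gamma|/w-Cy\big).$$
If $|\gamma|\ge4Cw_0y/c$, the second term is at least a constant times $y+|\gamma|$ for $w\in[w_0,2w_0]$. Otherwise the first term has this property for $w\in[w_1,2w_1]$, where $w_1$ is a larger constant. So the right side of (20) is at least
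$$cM\delta^2(y+|\gamma|)^2\asymp\sum_iM\delta^{2-2n_i}v_i^2 .$$

Finally, for quadratic functionals of a Gaussian process, convergence in probability implies convergence of the means. Under (a), the rescaled $J^{\rm aug}$ thus tends to $\Sigma$. So $(J^{\rm aug})^{-1}$ is the asymptotic covariance of the augmented MLE, and $J^{\rm aug}\asymp\operatorname{diag}(M\delta^{2-2n_i})$. This gives $J\ge(1+c')J^{\rm aug}$. ∎

## 9. Two extensions

**Clustered sensors.** *If $m\ge3$, Theorems 1–3 hold with (2) weakened to $|x_k-x_l|\ge c_0\delta$, and $r_n\asymp1+M\delta^{2-2n}$.* This includes the kernels in (b).

Indeed, (7) uses only disjointness of the supports, and (5) holds with $\delta$ in place of $h$. Since $|\hat K(\delta\xi)|^2\lesssim(\delta|\xi|)^6$, splitting the integral at $|\xi|=1/\delta$ gives $|Q[\mu](g,g)|\lesssim\delta^{6-n}\|g\|^2$ for $\mu\in\mathcal S_n$ and $g\in\bar E$. So $\|Q[\mu]\|_\omega^2\lesssim M\delta^{4-2n}$ for $s\le1/\delta$.

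Steps 1 and 4 of Proposition 6, with $\delta$ in place of $h$, then prove that proposition. Proposition 7 needs only (16) and the range $1\le x\le2$ in its Step 3, and neither uses (2). The remaining arguments do not use (2) either.

**Unknown initial value.** *Suppose that $X(0)=X_0\in L^2(\Lambda)$ is deterministic and unknown. The stationary MLE computed from $[T/2,T]$ still satisfies $|\hat\theta-\theta|_r=O_P(1)$.*

Let $X^{\rm st}$ be the stationary solution driven by the same noise. For $t>0$, the difference
$$y(t)=e^{tA_\theta}X_0-\int_{-\infty}^0e^{(t-t')A_\theta}dW(t')$$
is a continuous $L^2(\Lambda)$-valued solution of $y'=A_\theta y$, independent of the noise after time $0$. Take a smooth $\chi$ with $\chi=0$ up to time $T/4$ and $\chi=1$ from time $T/2$ on. Then $X^{\rm st}+\chi y$ equals $X$ on $[T/2,T]$, and it solves the equation with noise $dW+\chi'y\,dt$.

Apply the Cameron–Martin theorem conditionally on the past. It shows that the law of the whole field on $[T/2,T]$ is equivalent to the stationary law. The density does not depend on the sensors, so the tightness in Theorem 1 transfers.
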